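\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\N}{\mathcal N}
\newcommand{\Nb}{\overline{\mathcal N}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

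\title[The Kodaira dimension of universal Jacobians]{The Kodaira dimension of the universal Jacobian over pointed curves and of its fibre powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Kodaira dimension of the $r$-th fibre power of the universal Jacobian over the moduli space of $n$-pointed complex curves of genus $g$, for all $g\geq 2$, $n\geq 0$ and $r\geq 1$. Outside $27$ triples $(g,r,n)$, the variety is either uniruled or has Kodaira dimension $3g-3+n$, and an explicit linear inequality decides which. We find the exact value in each of the $27$ remaining cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g\geq2$, $n\geq0$ and $r\geq1$ be integers. Denote by $Y^r_{g,n}$ the coarse moduli space of tuples $(C,x_1,\dots,x_n,M_1,\dots,M_r)$, where $(C,x_1,\dots,x_n)$ is a smooth pointed complex curve of genus $g$ and the $M_j$ are line bundles of degree $0$ on $C$. For $r=1$ this is the universal Jacobian over $M_{g,n}$. We write $\kappa(Y^r_{g,n})$ for the Kodaira dimension of a smooth projective model. The purpose of this paper is to compute it in all cases.

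The answer is known for $r=1$ and $n=0$, by work of Farkas--Verra \cite{FV}, Bini--Fontanari--Viviani \cite{BFV} and Casalaina-Martin--Kass--Viviani \cite{CMKV}. It is $-\infty$ for $g\leq9$, $0$ for $g=10$, $19$ for $g=11$ and $3g-3$ for $g\geq12$. Fibre powers of the universal abelian variety were studied by Ma \cite{Ma} and by Poon--Salvati Manni--Sankaran \cite{PSS}. Their results cover $Y^r_{2,0}$, and a quotient of $Y^r_{3,0}$ by an involution. For the base $M_{g,n}$ itself see Logan \cite{Log} and, in genus $2$, Barros--Mullane \cite{BM}. We say nothing new about that case, which would correspond to $r=0$.

To state our results, define an integer $w=w(g,r,n)$ as follows.
\[
\begin{array}{c|c||c|c||c|c}
g&w&g&w&g&w\\ \hline
2&n+2r-14&6&n+6r-16&10&n+r-1\\
3&n+3r-15&7&n+7r-14&11&n+r-1\\
4&n+4r-16&8&n+9r-15&\geq12&1\\
5&n+5r-15&9&n+10r-14&&
\end{array}
\]

\begin{theoremalpha}\label{T:A}
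Let $g\geq2$, $n\geq0$ and $r\geq1$.
\begin{enumerate}[(i)]
\item If $w<0$, then $Y^r_{g,n}$ is uniruled.
\item If $w>0$, then $\kappa(Y^r_{g,n})=3g-3+n$.
\end{enumerate}
\end{theoremalpha}

There are $27$ triples with $w=0$. Two of them are the known cases $Y^1_{10,0}$ and $Y^1_{11,0}$.

\begin{theoremalpha}\label{T:B}
If $g\leq 9$ and $w=0$, then $\kappa(Y^r_{g,n})$ is given by the following table, in which $n$ is determined by $g$ and $r$.
\[
\begin{array}{c|ccccccc}
&r=1&r=2&r=3&r=4&r=5&r=6&r=7\\ \hline
g=2&9&7&5&3&1&0&0\\
g=3&16&10&4&0&0\\
g=4&18&10&2&0\\
g=5&16&0&0\\
g=6&20&8\\
g=7&0&0\\
g=8&13\\
g=9&3
\end{array}
\]
\end{theoremalpha}

For instance, for $g=2,\dots,9$ the universal Jacobian over $M_{g,n}$ is uniruled exactly when $n$ is smaller than $12$, $12$, $12$, $10$, $10$, $7$, $6$, $4$, respectively.

Most entries of the table have a simple meaning. For $3\leq g\leq9$ a general curve is a linear section of a fixed variety $X$. Except when $(g,r)=(7,1)$, the entry is the number of moduli of $n$ points on $X$. Thus $13$ counts the moduli of six lines in $\PP^5$, and $3$ those of four Lagrangian subspaces of $\C^6$.

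The upper bounds come from pencils of curves on surfaces, used as in \cite{FP,FV}. The lower bounds come from the Brill--Noether, Petri and K3 divisors \cite{HM,EH,FP}, pulled back under clutching maps in the manner of \cite{Log}. In genus $6$ and $9$ these divisors give too few pluricanonical forms. We obtain the others by studying how the embedding of the curve in $X$ degenerates.

\subsection*{Outline of the paper}
Section \ref{S:not} fixes notation and lists the results we quote. In Section \ref{S:forms} we compare pluricanonical forms on $Y^r_{g,n}$ with sections of a line bundle on a fibre power of the universal curve. Section \ref{S:upper} contains the upper bounds and Theorem \ref{T:A}(i). In Section \ref{S:lower} we prove the lower bounds and finish both proofs.

\section{Definitions and notations}\label{S:not}

\subsection{Moduli of curves}

We work over $\C$ and write line bundles additively. Let $\Nb_{g,n}$ be the $n$-th fibre power of the universal curve over the stack $\Mb_g$. It is normal. Let $\N_{g,n}\subset\Nb_{g,n}$ be the locus where the curve is irreducible. Let $\N^\circ_{g,n}\subset\N_{g,n}$ be the smooth open substack where no $x_i$ is a node; its complement has codimension at least $2$. The points $x_i$ are allowed to coincide.

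We denote by $\lambda$, $\delta_i$ and $\delta=\sum\delta_i$ the pullbacks of the usual classes on $\Mb_g$, and by $\omega_i$ the relative dualizing sheaf of the $i$-th factor. For a rational number $\rho$ put
\begin{equation}\label{E:L}
L_\rho=(13+\rho)\lambda-2\delta+\sum_{i=1}^n\omega_i .
\end{equation}
Recall that $\Mb_g$ has canonical class $13\lambda-2\delta$, that $\lambda$ is big on $\Mb_g$, and that $\omega_1$ is big on $\Nb_{g,1}$ (see \cite{ACG}).

For a set $I$ of $g$ indices, evaluating differentials at the points $x_i$, $i\in I$, and taking the determinant gives a non-zero section
\[
\mu_I\in H^0\Big(\Nb_{g,n},\ \sum_{i\in I}\omega_i-\lambda\Big).
\]
We call these sections \emph{minors}.

\begin{fact}[\cite{HM,EH,FP}]\label{F:div}
For $4\leq g\leq10$ there is a prime divisor $D_g$ on $\Mb_g$, not contained in the boundary, whose class on $\N_{g,0}$ is a positive multiple of $a_g\lambda-\delta_0$, where
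\[
(a_4,\dots,a_{10})=\big(\tfrac{17}2,\ 8,\ \tfrac{47}6,\ \tfrac{15}2,\ \tfrac{22}3,\ \tfrac{36}5,\ 7\big).
\]
Here $D_5$ and $D_7$ are the closures of the trigonal and tetragonal loci. The divisors $D_8$, $D_9$ are Brill--Noether divisors, $D_4$, $D_6$ are Petri divisors, and $D_{10}$ is the divisor of curves on K3 surfaces.
\end{fact}

We also use the relation $10\lambda=\delta_0+2\delta_1$ on $\Mb_2$ and the class $9\lambda-\delta_0-3\delta_1$ of the hyperelliptic divisor on $\Mb_3$.

\begin{fact}[{\cite[Theorem 2]{HM}}]\label{F:HM}
Let $\varphi$ be an automorphism of order $k>1$ of a stable curve $C$ of genus $g\geq4$. Let $\zeta$ be a primitive $k$-th root of unity, and write the eigenvalues of $\varphi$ on the coordinates of the deformation space as $\zeta^{e_i}$ with $0\leq e_i<k$. Then $\sum e_i\geq k$, unless $k\in\{2,4,6\}$ and $\varphi$ is the identity off a tail of genus one.
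\end{fact}

In the exceptional cases, let $t_1$ be the coordinate smoothing the node of the tail and $t_2$ the coordinate deforming the tail. The other coordinates are fixed. If $\sum e_i<k$, then $e_1=1$, and $e_2=2$ when $k=4$ or $6$.

\begin{fact}[\cite{FV,BFV,CMKV}]\label{F:known}
We have $\kappa(Y^1_{10,0})=0$, $\kappa(Y^1_{11,0})=19$, and $\kappa(Y^1_{g,0})=3g-3$ for $g\geq12$.
\end{fact}

\subsection{Weights}

Let $\sigma\neq0$ be a rational $m$-canonical form on a variety with function field $K$. We call $\sigma$ \emph{regular} if it is holomorphic on a smooth projective model. When regular forms exist, the Kodaira dimension is the transcendence degree of the \emph{ratio field}, which is generated by the quotients of regular forms of equal degree.

A divisorial valuation of $K$ is one of the form $v=c\ord_E$, where $c>0$ and $E$ is a prime divisor on a smooth model. The \emph{weight} of $\sigma$ at $v$ is
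\[
A_\sigma(v)=c\Big(1+\frac{\ord_E\sigma}{m}\Big).
\]
Up to normalization, this is the weight function of \cite{MN}. We use the following standard properties.
\begin{enumerate}[(W1)]
\item The form $\sigma$ is regular if and only if $A_\sigma(v)\geq1$ for all $\Z$-valued divisorial $v$. If $m=1$ these weights are integers, so it is enough that they be positive.
\item If $K'/K$ is finite and $v'$ extends $v$, then $A_\sigma(v')=A_\sigma(v)$.
\item Suppose that $v$ has a centre on a smooth variety with \'etale coordinates $t_1,\dots,t_d$, and let $dt=dt_1\wedge\dots\wedge dt_d$. Then $A_{dt}(v)>0$ and $A_{dt}(v)\geq\sum v(t_i)$.
\end{enumerate}
The restriction of a divisorial valuation to a subfield containing $\C$ is either trivial or divisorial.

\section{Pluricanonical forms}\label{S:forms}

\subsection{Restricting forms}

Let $\pi\colon P\to\N^\circ_{g,n}$ be the $r$-th fibre power of the relative generalized Jacobian. This morphism is smooth and surjective, with relative canonical bundle $r\pi^*\lambda$. Hence $K_P=\pi^*L_r$.

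\begin{prop}\label{P:restrict}
\begin{enumerate}[(i)]
\item Every regular $m$-canonical form on $Y^r_{g,n}$ comes from a section of $mL_r$ on $\N_{g,n}$. In particular, $\kappa(Y^r_{g,n})\leq3g-3+n$.
\item If a general point of $\N^\circ_{g,n}$ lies on a complete curve $R\to\N^\circ_{g,n}$ with $L_r\cdot R<0$, then $Y^r_{g,n}$ is uniruled.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\widetilde Y$ be a smooth projective model. The generically finite map $P\dashrightarrow\widetilde Y$ is defined outside codimension $2$, so regular forms pull back to sections of $m\pi^*L_r$. Over smooth curves the fibres of $\pi$ are proper and connected, so such a section descends there. The result has no poles, because $\pi$ is smooth and surjective and $\N_{g,n}$ is normal. This proves (i).

For (ii), the pullback of $P$ to $R$ is open in the $r$-th fibre power of the compactified Jacobian. The latter is projective over $R$ by \cite{AK}, and the complement has codimension at least $2$. Taking hyperplane sections, we find a family of complete curves $\Gamma$ in $P$ which covers a dense subset and satisfies $\pi^*L_r\cdot\Gamma<0$.

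Let $H$ be ample on $\widetilde Y$, and extend its pullback to a line bundle $H'$ on $P$. For $m\gg0$ we have $(m\pi^*L_r+H')\cdot\Gamma<0$, so no positive multiple of $mK_{\widetilde Y}+H$ has a non-zero section. Thus $K_{\widetilde Y}$ is not pseudoeffective, and $\widetilde Y$ is uniruled by \cite{BDPP}.
\end{proof}

\subsection{Extending forms}

The next lemma is a valuative version of the base change argument in \cite{Vie}.

\begin{lem}\label{L:weight}
Let $C$ be a smooth curve of genus $g$ over $K$, with Jacobian $J$. Let $u$ be a divisorial valuation of $K(C^n\times J^r)$, where $n,r\geq 0$, whose restriction $v$ to $K$ is non-trivial. Assume that $C$ has a stable model $\mathcal C$ over the valuation ring of $v$. If $\sigma$ is a rational $m$-canonical form of $K$ and $\tau\neq0$ is a section of $m(r\lambda+\sum\omega_i)$ on $\mathcal C^n$, then
\[
A_{\sigma\otimes\tau}(u)\geq A_\sigma(v).
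\]
\end{lem}

\begin{proof}
The map $C^g\to J$ given by $(x_i)\mapsto(2g-2)\sum x_i-gK_C$ is generically finite. It pulls a generator of $\lambda$ back to a constant multiple of the minor. By (W2) we may therefore assume $r=0$.

The section $\tau$ is a sum of exterior products of sections of $m\omega$ on $\mathcal C$, and the weight of a sum is at least the smallest weight of a summand. Adding one factor at a time, we may assume $n=1$.

Spread $\mathcal C$ out over a neighbourhood of the generic point of the divisor defining $v$, and let $\mathcal C_0$ be the preimage of that divisor. Then
\[
A_{\sigma\otimes\tau}(u)=A_\sigma(v)+u(\tau)/m+a(u),
\]
where $a(u)$ is the log discrepancy of $u$ with respect to $(\mathcal C,\mathcal C_0)$. This pair is toroidal, so $a(u)\geq0$.
\end{proof}

\begin{cor}\label{C:mono}
\begin{enumerate}[(i)]
\item If $\kappa(Y^r_{g,n})\geq0$, then $\kappa(Y^r_{g,n+1})=3g-2+n$.
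\item If $\kappa(Y^r_{g,0})\geq0$, then $\kappa(Y^{r+1}_{g,0})=3g-3$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $r\geq1$, the generic object of $Y^r_{g,n}$ has no non-trivial automorphisms. So there is a universal curve over its function field $K$. Let $\sigma$ be a regular $m$-canonical form on $Y^r_{g,n}$. In case (i) let $\tau$ be a section of $m\omega_1$ on $\Nb_{g,1}$, and in case (ii) a section of $m\lambda$ on $\Mb_g$.

The form $\sigma\otimes\tau$ is regular. At valuations trivial on $K$, this holds because the generic fibre is smooth and projective. At the others it follows from stable reduction, (W2) and Lemma \ref{L:weight}.

Hence the ratio field contains all quotients of such sections $\tau$. In (ii), these generate a field of transcendence degree $3g-3$, since $\lambda$ is big. In (i), any of the $n+1$ points can play the role of the new one. Since $\omega_1$ is big, we get transcendence degree $3g-2+n$. Proposition \ref{P:restrict} gives the opposite inequalities.
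\end{proof}

\begin{defi}
A section of $mL_\rho$ on $\Nb_{g,n}$ is \emph{admissible} if its divisor contains $2m\delta_1$.
\end{defi}

Admissibility is preserved by pulling back to a larger $n$ and multiplying by minors or by sections of multiples of $\lambda$, provided the product is a section of some $mL_{\rho'}$.

\begin{prop}\label{P:extend}
A non-zero section $s$ of $mL_r$ on $\Nb_{g,n}$ defines a regular form on $Y^r_{g,n}$ in each of the following cases:
\begin{enumerate}[(i)]
\item $m=1$;
\item $g\geq4$ and $s$ is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
We adapt the Reid--Tai argument of \cite{HM}. Let $u$ be a $\Z$-valued divisorial valuation of $Y^r_{g,n}$. Suppose first that $u$ is trivial on $\C(M_g)$. The form $s$ is holomorphic on the smooth proper family $C^n\times J^r$ over the generic point of a chart of $\mathcal M_g$, so $A_s(u)>0$. For $g\geq3$ this family is defined over $\C(M_g)$, so $A_s(u)\geq1$.

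Otherwise, choose a point $[C]$ in the centre of $u$ on $\overline M_g$. Choose an $\Aut(C)$-equivariant \'etale chart $U$ of $\Mb_g$ at $[C]$ such that $U/\Aut(C)$ is \'etale over $\overline M_g$. Extend $u$ to the pullback of $Y^r_{g,n}$ to $U$, with centre passing through $[C]$. Let $t_i$ be coordinates at $[C]$, let $\alpha$ generate $\lambda$, and let $f$ be an equation of $\delta_1$. Lemma \ref{L:weight} and (W3) give $A_s(u)\geq A_{dt}(u|_{\C(U)})>0$. This proves (i).

For (ii), let $v$ be the restriction of $u$ to the Jacobian over $U$, taken as the first of the $r$ factors. Lemma \ref{L:weight} and (W3) give
\begin{equation}\label{E:RT}
A_s(u)\geq A_{dt\wedge\alpha}(v)+2v(f),\qquad A_{dt\wedge\alpha}(v)\geq\sum v(t_i).
\end{equation}
We must show that $A_{dt\wedge\alpha}(v)+2v(f)\geq1$. Dividing $v$ by a positive integer, we may assume that its value group on $\C(Y^1_{g,0})$ is $\Z$. Its inertia group is generated by some $\varphi\in\Aut(C)$, of order $k$. If $k=1$, then $A_{dt\wedge\alpha}(v)$ is a positive integer and we are done.

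Let $k>1$, and let $\zeta$ be the eigenvalue of $\varphi$ on a uniformizer. Choose the $t_i$ and $\alpha$ to be eigenvectors. Then $v(t_i)\equiv e_i/k$ modulo $\Z$, so $v(t_i)\geq e_i/k$. By \eqref{E:RT} only the exceptions of Fact \ref{F:HM} remain, and there $t_1$ divides $f$.

For $k=2$ and $k=4$, \eqref{E:RT} gives the lower bounds $\frac12+1$ and $\frac34+\frac12$. For $k=6$, the eigenvalue of $\alpha$ is $\zeta^{\pm1}$. So $A_{dt\wedge\alpha}(v)$ is congruent to $(3\pm1)/6$ modulo $\Z$. It is at least $\frac12$, hence at least $\frac23$. Since $2v(f)\geq\frac13$, we conclude.
\end{proof}

\section{Pencils and upper bounds}\label{S:upper}

\subsection{Curves as linear sections}

For $1\leq g\leq9$, a general curve of genus $g$ is a linear section of the polarized variety $X$ below. This is classical for $g\leq6$ (see \cite{AH} for $g=6$) and is due to Mukai \cite{Muk} for $g=7,8,9$. The surface $\Sigma$ is the smooth quintic del Pezzo surface, and $\nu=h^0(\mathcal O_X(1))-\dim X$. The last two columns are explained in Lemma \ref{L:pencil}.
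\[
\begin{array}{c|l|c|c|c}
g&(X,\mathcal O_X(1))&\nu&\lambda\cdot R&\delta_0\cdot R\\ \hline
1&(\PP^2,\mathcal O(3))&8&1&12\\
2&(\PP^1\times\PP^1,\mathcal O(2,3))&10&2&20\\
3&(\PP^2,\mathcal O(4))&13&3&27\\
4&(\PP^1\times\PP^1,\mathcal O(3,3))&14&4&34\\
5&(\PP^4,\mathcal O(2))&11&5&40\\
6&(\Sigma,-2K_\Sigma)&14&6&47\\
7&\mathrm{OG}(5,10)\subset\PP^{15}&6&8&60\\
8&\Gr(2,6)\subset\PP^{14}&7&9&66\\
9&\LG(3,6)\subset\PP^{13}&8&10&72
\end{array}
\]
Curve sections are parametrized by $\mathbb G=\Gr(\dim X-1,H^0(\mathcal O_X(1)))$. A line in $\mathbb G$ is a pencil of curves on a surface section $S$.

For $n\leq\nu$, let $I_n\subset\mathbb G\times X^n$ parametrize a linear section together with $n$ linearly independent points on it. This is a Grassmann bundle, with fibres of positive dimension, over an open subset of $X^n$. Let $I^\circ_n$ be the open subset where the section is an irreducible nodal curve. For $g\geq2$ it maps dominantly to $\N_{g,n}$.

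\begin{lem}\label{L:pencil}
Let $n\leq\nu$, and let $R$ be a general line in a general fibre of $I_n\to X^n$.
\begin{enumerate}[(i)]
\item The line $R$ lies in $I_n^\circ$, and the marked points are smooth on every member. Moreover $\omega_i\cdot R=1$, and $\lambda\cdot R$, $\delta_0\cdot R$ are as in the table.
\item Let $g\geq2$, and let $M$ be a line bundle on $\N_{g,n}$ with $M\cdot R=0$. Consider non-zero sections of $M$ defined off the diagonals. The divisor of such a section on $I^\circ_n$ is pulled back from an $\Aut(X)$-invariant divisor on $X^n$. The quotient of two such sections lies in $\C(X^n)^{\Aut(X)}$.
\end{enumerate}
Here $\Aut(X)$ denotes the automorphism group of the polarized variety.
\end{lem}

\begin{proof}
The base points of a general pencil span a $\PP^{\nu-1}$, so $n$ of them are independent. The variety of lines in the fibres of $I_n\to X^n$ is irreducible, so $R$ is a general line of $\mathbb G$. It is therefore a Lefschetz pencil, marked at $n$ base points.

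The dualizing sheaf of each member $C$ is the restriction of the globally generated bundle $K_S+C$. So no node is separating, and all members are irreducible. The degrees are given by the standard formulas
\[
\lambda\cdot R=\chi(\mathcal O_S)+g-1,\qquad \delta_0\cdot R=c_2(S)+C^2+4(g-1),\qquad\omega_i\cdot R=1.
\]

In (ii), a non-zero section has no zeros on $R$. Every effective non-zero divisor on a Grassmannian meets every line, so no component of the divisor of the section dominates $X^n$. Likewise a quotient of two sections is constant on general lines, hence on a general fibre. Invariance holds because translating a pointed curve does not change its moduli.
\end{proof}

From the table, for $g\in\{3,4,5,6,8,9\}$ and for $g=7$ respectively, we get
\begin{equation}\label{E:deg}
L_r\cdot R=w(g,r,n)\qquad\text{and}\qquad L_r\cdot R=n+8r-16.
\end{equation}

\subsection{Upper bounds}

\begin{prop}\label{P:upper}
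If $w<0$, then $Y^r_{g,n}$ is uniruled. If $w=0$ and $g\leq9$, then $\kappa(Y^r_{g,n})$ is at most the value in Theorem \ref{T:B}.
\end{prop}

\begin{proof}
\emph{Genus $3\leq g\leq9$, with $(g,r,n)\neq(7,1,7)$.} Here $w\leq0$ implies $n\leq\nu$, and by \eqref{E:deg} the degree $L_r\cdot R$ has the same sign as $w$. If $w<0$ we apply Proposition \ref{P:restrict}(ii). If $w=0$, Proposition \ref{P:restrict}(i) and Lemma \ref{L:pencil} give $\kappa\leq\trdeg\C(X^n)^{\Aut(X)}$.

For $g=3,4,5,6$ this number is $\max(2n-8,0)$, $\max(2n-6,0)$, $\max(4n-24,0)$ and $2n$, respectively. For $g=7$ we have $n=0$. For $g=8$, six general $2$-dimensional subspaces of $\C^6=(\C^2)^{\oplus3}$ can be brought to the three summands together with the images of
\begin{equation}\label{E:normal}
(1,1,1),\quad(1,A,B),\quad(1,C,D)\colon\ \C^2\to(\C^2)^{\oplus3}.
\end{equation}
The $2\times2$ matrices $A,B,C,D$ are unique up to simultaneous conjugation, which leaves $13$ moduli. For $g=9$, four general Lagrangians amount to a pair of quadratic forms in three variables, which has $3$ moduli.

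\emph{Genus $2$.} Fix general points $\xi_1,\dots,\xi_n\in\PP^1$ and a general pencil $F_t$ of binary sextics. Choose a finite cover $R$ of the pencil on which $\mathcal O(1)$ has a square root $M$ and each $F_t(\xi_i)$ is the square of a section $y_i$ of $M$. The curves $y^2=F_t(\xi)$, marked at $(\xi_i,y_i)$, define $R\to\N^\circ_{2,n}$.

The degrees of $\lambda$, $\delta_0$ and $\omega_i$ on $R$ are $2$, $20$ and $1$ times $\deg M$. Hence $L_r\cdot R=w\deg M$, which settles the case $w<0$. If $w=0$, every quotient of sections is locally constant as the sextic varies. So it is algebraic over the field of projective invariants of the $\xi_i$, and $\kappa\leq\max(n-3,0)$.

\emph{The case $(7,1,7)$.} Let $\mu$ be the unique minor. Its zero locus consists of the diagonals and one further component $Z$. The general point of $Z$ consists of seven points of a general canonical divisor on a general curve; it is irreducible by uniform position. Thus $Z$ is covered by pencils $R$ on K3 surfaces, marked at seven base points. These miss the diagonals and satisfy
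\[
L_1\cdot R=-1=\Big(\sum\omega_i-\lambda\Big)\cdot R.
\]
It follows that, for every section $s$ of $mL_1$, the quotient $s/\mu^m$ has no pole along $Z$.

For a general curve $C$, this quotient restricts to a rational function on $C^7$ with poles only along diagonals. Suppose its highest pole has order $p>0$ and lies along $x_1=x_2$. The polar divisor has degree at most $p(2-2g)+10p<0$ on the curves $\{(x,x,x_3,\dots,x_7):x\in C\}$. These curves cover that diagonal, so the zero divisor has non-negative degree on them, a contradiction.

Hence $s/\mu^m$ comes from a section of $mL_2$ on $\N_{7,0}$. Such sections are proportional, by Lemma \ref{L:pencil} and \eqref{E:deg}. So $\kappa\leq0$.
\end{proof}

\subsection{Crossing the reducible boundary}

The same pencils show that, in the cases we need, it is enough to construct sections over irreducible curves. The argument is that of \cite{FP}, with marked points added.

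\begin{prop}\label{P:auto}
Let $4\leq g\leq9$, and let $\rho\geq0$ satisfy $\rho+n\leq7$ and $\lfloor g/2\rfloor\rho+n\leq12$. Then every section of $mL_\rho$ on $\N_{g,n}$ extends to an admissible section on $\Nb_{g,n}$.
\end{prop}

\begin{proof}
Let $\Delta$ be a prime divisor in $\Nb_{g,n}\setminus\N_{g,n}$. Its general curve has a component of genus $i\leq g/2$ carrying $j\leq n$ of the points. Keep the other component fixed. Move this one in a pencil as in Lemma \ref{L:pencil}, using $j+1\leq8$ base points as the marked points and the node.

The resulting curves $R$ cover $\Delta$, meet no other component of $\Nb_{g,n}\setminus\N_{g,n}$, and satisfy $\Delta\cdot R=-1$. So the order of the section along $\Delta$ is at least
\[
-mL_\rho\cdot R=m(c_i-i\rho-j),\qquad(c_1,c_2,c_3,c_4)=(9,12,13,14).
\]
By hypothesis this is at least $2m$ for $i=1$, and at least $0$ for $i\geq2$.
\end{proof}

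In particular, by Fact \ref{F:div}, for $4\leq g\leq9$ there is a non-zero admissible section
\begin{equation}\label{E:sg}
s_g\in H^0(\Mb_g,mL_{\rho_g}),\qquad(\rho_4,\dots,\rho_9)=\big(4,\ 3,\ \tfrac83,\ 2,\ \tfrac53,\ \tfrac75\big),
\end{equation}
where $\rho_g=2a_g-13$. Proposition \ref{P:auto} also applies to
\begin{equation}\label{E:four}
(g,\rho,n)=(4,3,4),\ (6,2,4),\ (8,1,6),\ (9,1,4).
\end{equation}

\section{Lower bounds}\label{S:lower}

\subsection{Sections from clutching morphisms}

For $g\in\{4,6,8,9\}$ we define a section $b$ of an ample line bundle on $X^k$, together with a number $a$.
\begin{itemize}
\item For $g=4$ and $g=6$, let $k=2$, with $a=8$ and $a=\frac{15}2$ respectively. The two rulings of $\PP^1\times\PP^1$, or the five conic fibrations of $\Sigma$, cut out the pencils of minimal degree on a general curve section. Let $[x,y]_l$ be the determinant of the homogeneous coordinates of the images of $x$ and $y$ under the $l$-th fibration. Put $b(x,y)=\prod_l[x,y]_l$.
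\item For $g=9$, let $k=2$ and $a=7$. Let $b$ be the determinant which vanishes when two Lagrangians meet non-trivially.
\item For $g=8$, let $k=3$ and $a=7$. Let $b$ be the determinant which vanishes when three $2$-dimensional subspaces fail to span $\C^6$.
\end{itemize}
For a smooth curve section $C$, the restriction of $b$ to $C^k$ is a section of $\sum\omega_i$, or of $2\sum\omega_i$ when $g=6$.

\begin{lem}\label{L:T}
In each of these cases there is a section $T$ of a positive multiple of $a\lambda-\delta_0+\sum\omega_i$ on $\N_{g,k}$ whose restriction to $C^k$, for general $C$, is a non-zero constant times a positive power of $b$.
\end{lem}

\begin{proof}
The complement of the diagonals in $\N_{g,k}$ is an open substack of $\Mb_{g,k}$. Map it to $\Mb_{g+k-1}$ by a clutching morphism $\xi$. For $k=2$ we glue the two points, and for $k=3$ we attach a three-pointed rational curve. The image contains no curve with a separating node, and
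\[
\xi^*\lambda=\lambda,\qquad\xi^*\delta_0=\delta_0-\sum\omega_i.
\]
Suppose the image of $\xi$ is not contained in $D_{g+k-1}$. This is automatic for $k=2$, where the image is dense in the boundary divisor $\Delta_0$. Then $\xi^*D_{g+k-1}$ gives a section $T$ of the required bundle, defined off the diagonals.

It suffices to show that, on $C^k$ minus the diagonals, the divisor of $T$ is a multiple of that of $b$. Indeed, some $T^p/b^q$ with $p>0$ then has a divisor supported on the diagonals and numerically proportional to $\sum\omega_i$. These classes are linearly independent, so that divisor is zero. Thus $T^p$ has the required restriction, and in particular it has no poles along the diagonals.

\emph{Genus $4$ and $6$.} Put $d=g/2+1$, the gonality of $C$. If $C/(x\sim y)$ lies in $D_{g+1}$, it carries a rank one torsion-free sheaf of degree $d$ with two independent sections. This sheaf is invertible, because $C$ has no $g^1_{d-1}$. Hence $x$ and $y$ lie in a fibre of a $g^1_d$ on $C$. The locus of such $(C,x,y)$ is irreducible, since the Hurwitz space is irreducible and a general cover has full symmetric monodromy. So $T$ vanishes to the same order along all the corresponding curves in $C^2$.

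\emph{Genus $9$.} The bundle has degree $70-72+2=0$ on the lines of Lemma \ref{L:pencil}. The only invariant prime divisor on $X^2$ is $\{b=0\}$. By that lemma, the divisor of $T$ on $I_2^\circ$ is a multiple of the divisor of $b$.

\emph{Genus $8$.} We first check that the image of $\xi$ is not contained in $D_{10}$, using the genus $9$ case. For $p\in\LG(3,6)$, the section $b(p,\cdot)$ is a linear form. The points of $\mathbb G=\Gr(5,14)$ containing one of these forms make up a closed set of dimension at most $6+36=42$. Since $\dim\mathbb G=45$, a general line avoids this set.

Take a singular member $C'$ of that pencil, with node $p$, and a general point $x\in C'$. Then $b(p,x)\neq0$, so the genus $9$ section $T$ does not vanish at $(C',p,x)$. The corresponding stable curve of genus $10$ is therefore not in $D_{10}$. It consists of the normalization of $C'$ and a rational curve meeting it in three points, as required.

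Now the bundle has degree $63-66+3=0$ on the lines of Lemma \ref{L:pencil}, and $\{b=0\}$ is the only invariant prime divisor on $\Gr(2,6)^3$. Any three distinct points of a general $C$ are independent, so we conclude as in genus $9$.
\end{proof}

We write $T_I$ and $b_I$ for these sections evaluated at the points indexed by $I$. In the cases \eqref{E:four}, any monomial in the $T_I$ in which all indices occur equally often is a section of a multiple of $L_\rho$. It is admissible by Proposition \ref{P:auto}.

\subsection{Four points in genus $6$ and $9$}

Let $(g,r)$ be $(6,2)$ or $(9,1)$. Consider the affine variety
\[
V=\{b_{12}b_{34}\neq0\}\subset X^4 .
\]
An $\Aut(X)$-invariant regular function $f$ on $V$ defines a rational function on $\N_{g,4}$, because the embedding of a general curve in $X$ is unique up to $\Aut(X)$ (\cite{AH,Muk}). By Lemma \ref{L:T}, for $l\gg0$ the rational section $f\cdot(T_{12}T_{34})^l$ has no poles on the general fibre of $\N_{g,4}\to\N_{g,0}$.

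It remains to examine $f$ along the \emph{vertical} prime divisors. These are the preimages of the prime divisors $E$ of $\N_{g,0}$. Over a finite extension $K$ of the function field of $\N_{g,0}$, choose an embedding of the generic curve in $X$. It specializes to a rational map from the general curve $C_0$ of $E$ to $X$. We will use the following observation.
\begin{equation}\label{E:crit}
\begin{gathered}
\text{If $b$ does not vanish identically on the image of $C_0\times C_0$,}\\
\text{then $f$ has no pole over $E$.}
\end{gathered}
\end{equation}
This holds because four general points of $C_0$ then map into $V$.

\begin{prop}\label{P:six}
For $g=6$, every invariant regular function on $V$ is a quotient of admissible sections of a multiple of $L_2$ on $\Nb_{6,4}$.
\end{prop}

\begin{proof}
We use the following description of genus $6$ curves (\cite{AH}, see also \cite{Mul}). The space $|{-2K_\Sigma}|/\Aut(\Sigma)$ is birational to $M_6$. For each prime divisor $E\neq D_6$ of $\N_{6,0}$, the general curve of $E$ is a member of $|{-2K_\Sigma}|$. The general curve of $D_6$ has fewer than five pencils of degree $4$, all complete and base point free.

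If $E\neq D_6$, the birational map is an isomorphism at the generic point of $E$. So the embedding specializes to an embedding, and \eqref{E:crit} applies.

To treat $D_6$, consider the cross-ratios
\[
z_l=\frac{[x_1,x_3]_l\,[x_2,x_4]_l}{[x_1,x_2]_l\,[x_3,x_4]_l}\quad(1\leq l\leq5),\qquad h=\prod_{l<l'}(z_l-z_{l'})^2 .
\]
The function $h$ is a non-zero invariant regular function on $V$. Along $D_6$ each of the five maps to $\PP^1$ specializes, after a change of coordinates, to a non-constant map. Two of them specialize to the same map. Hence $h$ vanishes over $D_6$.

For $j\gg0$, neither $fh^j$ nor $h^j$ has a vertical pole. Multiplying both by a large power of $T_{12}T_{34}$ gives two sections on $\N_{6,4}$ with quotient $f$. They are admissible by Proposition \ref{P:auto}.
\end{proof}

In genus $9$ we need a symplectic case of Morin's classification of pairwise incident planes \cite{Mor}. We prove it directly.

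\begin{lem}\label{L:Morin}
Consider an irreducible family of Lagrangian subspaces of $\C^6$, any two of which meet non-trivially. Then either all of them contain a common non-zero vector, or all of them meet a fixed Lagrangian in dimension at least $2$.
\end{lem}

\begin{proof}
Assume there is no common vector. Equivalently, the members do not lie in a hyperplane. Let $\Lambda_1,\dots,\Lambda_5$ be general members. If general pairs met in dimension $2$, all members would contain a fixed $2$-dimensional subspace or lie in a fixed $4$-dimensional one. So $\Lambda_i\cap\Lambda_j$ is spanned by a vector $p_{ij}=p_{ji}$. The vectors $p_{12}$ and $p_{13}$ are independent, as there is no common vector.

Suppose that $p_{12},p_{13},p_{14}$ are dependent. Then, for each general member, its intersections with the others span a $2$-dimensional subspace. These subspaces meet pairwise and have no common vector, so they lie in a fixed $3$-dimensional space $\Pi$. If $\Pi$ were not Lagrangian, all its $2$-dimensional isotropic subspaces would contain the kernel of the form on $\Pi$. So $\Pi$ is Lagrangian, and we are done.

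Suppose now that $p_{12},p_{13},p_{14}$ are independent. Then each general member is spanned by its intersections with any three others. Hence the six vectors $p_{ij}$ with $i<j\leq4$ span $\C^6$ and form a basis.

Put $q_i=p_{i5}=\sum_{j\leq4,\,j\neq i}c_{ij}p_{ij}$. All the $c_{ij}$ are non-zero. Any three of the $q_i$ form a basis of $\Lambda_5$, so we can scale them to have $\sum q_i=0$. Then $c_{ji}=-c_{ij}$. Set
\[
\beta_1=c_{12}c_{34}\langle p_{12},p_{34}\rangle,\quad
\beta_2=c_{13}c_{24}\langle p_{13},p_{24}\rangle,\quad
\beta_3=c_{14}c_{23}\langle p_{14},p_{23}\rangle .
\]
Two vectors $p_{ij}$ sharing an index are orthogonal, so the $\beta_i$ are non-zero by non-degeneracy. The vanishing of $\langle q_1,q_2\rangle$, $\langle q_1,q_3\rangle$ and $\langle q_2,q_3\rangle$ reads
\[
\beta_2+\beta_3=0,\qquad\beta_1-\beta_3=0,\qquad\beta_2-\beta_1=0 .
\]
This forces all the $\beta_i$ to vanish, a contradiction.
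\end{proof}

\begin{prop}\label{P:nine}
For $g=9$, every invariant regular function on $V$ is a quotient of admissible sections of a multiple of $L_1$ on $\Nb_{9,4}$.
\end{prop}

\begin{proof}
Fix $E$. Let $W$ be the $14$-dimensional representation of $\Sp_6$ with $X\subset\PP(W)$. Choose a basis of the differentials on the stable model of the generic curve over $E$. The embedding is then a point $\Phi$ of $\PP(W^{\oplus9})(K)$. This point is $\Sp_6$-semistable, because $b$ does not vanish identically on $C\times C$.

By semistable reduction in geometric invariant theory \cite[Lemma 5.3]{Mum}, we may extend $K$ and translate by $\Sp_6(K)$ so that $\Phi$ specializes to a semistable point $\Phi_0$. This point defines the rational map $C_0\dashrightarrow X$. Its nine components span the same subspace of $W$ as the image of that map.

Suppose that $b$ vanishes on the image of $C_0\times C_0$. Since $C_0$ is irreducible, Lemma \ref{L:Morin} applies. In its first case, take a one-parameter subgroup of $\Sp_6$ with weights $(1,0,0,0,0,-1)$, the common vector having weight $1$. In its second case, take weights $(1,1,1,-1,-1,-1)$, the fixed Lagrangian having weight $1$. In both cases the Pl\"ucker vector of every member involves only positive weights. This contradicts the semistability of $\Phi_0$.

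So \eqref{E:crit} applies to every $E$, and $f\cdot(T_{12}T_{34})^l$ is regular on $\N_{9,4}$ for $l\gg0$. We conclude by Proposition \ref{P:auto}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:B}]
By Proposition \ref{P:upper}, only the lower bounds remain. For $g\geq4$, admissible sections are regular forms by Proposition \ref{P:extend}(ii).

\emph{Genus $2$ and $3$.} On $\Mb_2$ we have $L_7=2\delta_1$, and on $\Mb_3$ we have $L_5=2(9\lambda-\delta_0-3\delta_1)+4\delta_1$. Both classes are effective. By Proposition \ref{P:extend}(i), the varieties $Y^7_{2,0}$ and $Y^5_{3,0}$ each carry a regular canonical form $s$.

When $w=0$, the number $n$ is a multiple of $g$. Every partition of the points into sets $I$ of size $g$ gives a generically finite map $Y^r_{g,n}\to Y^{r+n/g}_{g,0}$, as in the proof of Lemma \ref{L:weight}. It pulls $s$ back to a constant multiple of $s\prod\mu_I$.

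For $g=2$, the quotients of these forms include the cross-ratios of the images of the points in $\PP^1$. So $\kappa\geq\max(n-3,0)$. For $g=3$ and any six of the points, they include the quotients of the products $\mu_I\mu_{I'}$, where $I$ and $I'$ are complementary triples. These products define a map of degree $2$ from the moduli space of six points in $\PP^2$ to $\PP^4$ \cite[Chapter I]{DO}. So $\kappa\geq2n-8$ for $n\geq6$, and $\kappa\geq0$ for $n=0,3$.

\emph{Genus $4$.} For $n=0$ we use $s_4$ from \eqref{E:sg}. For $n=4,8,12$, choose four of the points and multiply each of $T_{12}T_{34}$, $T_{13}T_{24}$, $T_{14}T_{23}$ by the same product of minors in the other points. Let $z_1,z_2$ be the cross-ratios of the four points under the two rulings. By Lemma \ref{L:T}, the ratio field contains powers of $z_1z_2$ and of $(1-z_1)(1-z_2)$. So $z_1$ and $z_2$ are algebraic over it. This holds for any four points, so $\kappa\geq2(n-3)$.

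\emph{Genus $5$ and $7$.} We multiply powers of $s_g$ by monomials in the minors in which all indices occur equally often. This gives $\kappa\geq0$ in all five cases. For $(g,n)=(5,10)$, the quotients are all the Laurent monomials in the minors having degree zero in each point. These generate the field of projective invariants of ten points in $\PP^4$. Ten general points lie on a canonical curve by Lemma \ref{L:pencil}, so $\kappa\geq16$.

\emph{Genus $6$.} The group $\Aut(\Sigma)$ is finite, so Proposition \ref{P:six} gives $\kappa(Y^2_{6,4})\geq8$. For $(r,n)=(1,10)$, apply that proposition to any four of the points and multiply by a power of the minor of the other six. Then $\C(\Sigma^{10})$ is algebraic over the ratio field, so $\kappa\geq20$.

\emph{Genus $8$.} By Lemma \ref{L:T}, the ratio field contains a power of every Laurent monomial in the $b_I$ having degree zero in each point. In the normal form \eqref{E:normal}, we have $b_I=\pm1$ for
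\[
I=123,\ 124,\ 134,\ 234,\ 235,\ 236,
\]
and the multidegrees of these six determinants are linearly independent. So all the $b_I$, as functions of $A,B,C,D$, are algebraic over the ratio field. Up to sign, they include the determinants of
\[
A,\ B,\ C,\ D,\quad A-1,\ B-1,\ C-1,\ D-1,\quad A-B,\ A-C,\ B-D,\ C-D,
\]
as well as $b_{156}=\pm\det\left(\begin{smallmatrix}A&C\\B&D\end{smallmatrix}\right)$.

Let $A_0,B_0,C_0,D_0$ be the traceless parts. The first twelve functions determine the four traces and all entries of the Gram matrix of $A_0,B_0,C_0,D_0$, except $\tr(A_0D_0)$ and $\tr(B_0C_0)$. The only relation among the Gram entries is the vanishing of the Gram determinant. So these twelve functions and $\tr(A_0D_0)$ are algebraically independent.

Regard $b_{156}$ as a polynomial in the four traces. The coefficient of $\tr B\,\tr C$ is a non-zero multiple of $\tr(A_0D_0)$. Hence $b_{156}$ is not algebraic over the first twelve functions, and $\kappa\geq13$.

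\emph{Genus $9$.} Given $(\Lambda_1,\dots,\Lambda_4)\in V$, project $\Lambda_1$ to $\Lambda_3$ along $\Lambda_4$, and then back to $\Lambda_1$ along $\Lambda_2$. The coefficients of the characteristic polynomial of this endomorphism are three invariant regular functions on $V$. They are algebraically independent, as one sees by taking direct sums of three quadruples of lines in $\C^2$. Proposition \ref{P:nine} gives $\kappa\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Part (i) is contained in Proposition \ref{P:upper}. For (ii) we argue by induction on $n$.

Let $n=0$. If $g\in\{6,8,9\}$, then $w>0$ implies $r>\rho_g$. We multiply powers of $s_g$ by sections of multiples of the big class $\lambda$, and apply Propositions \ref{P:extend} and \ref{P:restrict}. For $g\geq12$ and $r=1$ the claim is Fact \ref{F:known}. In all the other cases, Theorem \ref{T:B} or Fact \ref{F:known} provides some $r_0<r$ with $\kappa(Y^{r_0}_{g,0})\geq0$. We then apply Corollary \ref{C:mono}(ii) repeatedly.

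Let $n\geq1$. Then $w(g,r,n-1)\geq0$, so $\kappa(Y^r_{g,n-1})\geq0$ by Theorem \ref{T:B}, Fact \ref{F:known} or the induction hypothesis. Corollary \ref{C:mono}(i) gives $\kappa(Y^r_{g,n})=3g-3+n$.
\end{proof}

\end{document}
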